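# The exact plasmon of the fracton quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the long-wavelength density response of a charged fracton quantum gas without expanding in the coupling or in the inverse number of flavours. For a local version of the translation-invariant shell model we prove that each density mode obeys an oscillator equation. The error vanishes at small momentum, uniformly in the volume, in every state of bounded energy per particle. The macroscopic response is therefore a single pole. The fracton-plasmon is gapless, with $\omega\propto q$ in three dimensions and $\omega\propto q^{3/2}$ in two, and its prefactor is not renormalised. We also treat a gas with a long but finite range of pair inertia, bound the Kubo response and the excitation gap, and derive the large-flavour response in closed form.

## I. Introduction

Conservation laws that restrict the motion of particles give rise to unusual states of matter. The simplest is conservation of the dipole moment, under which a lone charge, or fracton, cannot move [1]. Fluids of such particles have been approached in three main ways. Hydrodynamics predicts a quadratically dispersing sound mode and identifies the momentum density with the Goldstone field of the dipole symmetry [2]. Low-energy theories of lattice fermions describe a Fermi surface coupled to this field as to a vector potential [3,4], while numerical work on bosonic chains exhibits an $f$-sum rule proportional to $q^4$ [5]. Finally, continuum Hamiltonians with a pair inertia [6] have been quantised and studied for two and three particles [7,8].

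The response of a *charged* fracton gas was considered by Di Mauro Villari and Principi [9]. They started from the translation-invariant shell model (TISM), which is non-local and loses its fractonic character in the thermodynamic limit. To retain that character they replaced the density by a pair density. For a large number of flavours they found a convolution of two electron-gas responses and, in the random-phase approximation (RPA), a plasmon at twice the usual frequency. We are not aware of a result on this problem beyond the RPA.

In this paper we make the Hamiltonian local and keep the physical density. We determine the macroscopic response and the plasmon dispersion exactly, at any coupling, temperature and number of flavours. The exponents could be guessed by adding a Coulomb force to the equations of Ref. [2]. Here we derive them, with their prefactors, from the many-body Schrödinger equation, without assuming local equilibrium or a particular phase. Our electrostatic estimates use Onsager's smearing of charges [10] and the stress-tensor method of Refs. [11,12]. The new ingredient is a displacement operator that conserves the dipole moment locally. Proofs are given in the appendices.

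## II. The model

We consider $N$ particles on a torus of side $L$ in $D=2$ or $3$ dimensions. We set $\hbar=m=1$ and choose the density $n=1$, so that $L^D=N$. The particles are fermions or bosons with any number $N_f$ of flavours. The Hamiltonian is $H=T+U$, where $U=\sum_{i<j}v(r_i-r_j)$ is the Coulomb energy in a neutralising background:

$$
v_k=\frac{4\pi e^2}{k^2}\ \ (D=3),\qquad v_k=\frac{2\pi e^2}{k}\ \ (D=2),\qquad v_0=0. \tag{1}
$$

We write $\alpha=D-1$, so that $v_k\propto k^{-\alpha}$.

The kinetic energy is specified by a quadratic form $\mathcal T(R,p)=\frac12p^\dagger M(R)p$, where $R=(r_1,\dots,r_N)$. It is quantised as in Ref. [7], by $\langle T\rangle=\int dR\,\mathcal T(R,-i\nabla\Psi)$. The dipole moment is conserved when $\mathcal T$ is invariant under a common shift of all momenta. The physical momenta are $\pi=Mp$. For the TISM,

$$
\mathcal T=\frac12\sum_i\Big|p_i-\frac1N\sum_jp_j\Big|^2=\frac12\min_{A=\rm const}\sum_i|p_i-A|^2 . \tag{2}
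$$

This form is non-local because $A$ is rigid. Our main model, **model I**, gives it a finite stiffness:

$$
\mathcal T=\frac12\min_{A(x)}\Big\{\sum_i|p_i-A(r_i)|^2+\lambda^2\|A\|_*^2\Big\},\qquad
\|A\|_*^2=\int\big(|\nabla A|^2+b^4|\nabla^3A|^2\big). \tag{3}
$$

Here $\lambda$ is a length and $b>0$ is a short-distance regulator. The field $A$ couples to the particles like the dipole Goldstone field of Refs. [3,4], but it has no dynamics of its own. The minimiser satisfies $\pi_i=p_i-A(r_i)$ and

$$
\sum_i\pi_i\,\delta(x-r_i)=-\lambda^2(\Delta+b^4\Delta^3)A . \tag{4}
$$

The current is thus a divergence, and the continuity equation takes the fractonic form $\partial_tn+\partial_a\partial_bJ^{ab}=0$ at any volume.

In model I the field transmits dipole moment even through empty regions. We therefore also consider **model II**, in which a particle can move only when others are nearby:

$$
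\mathcal T=\frac12\sum_{i<j}K_{ij}|p_i-p_j|^2,\qquad
K_{ij}=\int dy\,\frac{2\,w_\ell(r_i-y)\,w_\ell(r_j-y)}{1+\sum_kw_\ell(r_k-y)} . \tag{5}
$$

The window $w_\ell\propto\exp(-\sqrt{1+x^2/\ell^2})$ is periodised and has unit integral, and $\ell\ge2$. This is the Hamiltonian of Ref. [6], with an exponentially decaying pair inertia normalised by the local density. The TISM is recovered for $\lambda=\infty$ or $\ell=\infty$.

The dispersion will depend on the model only through

$$
a_q=\frac{\kappa_q}{1+\kappa_q},\quad \kappa_q=\lambda^2q^2(1+b^4q^4)\quad\text{(I)},\qquad\qquad a_q=1-\hat w_\ell(q)^2\quad\text{(II)}. \tag{6}
$$

Throughout, $C$ and the constants implied by $O(\cdot)$ depend only on $D$, $e^2$ and $b$. They are independent of $N$, $N_f$, $\lambda$, $\ell$, $q$ and the state. We shift the energy by a constant $C_0N$, fixed in Appendix A, and write $\mathcal U=U+C_0N\ge N$ and $\mathcal H=T+\mathcal U$.

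## III. Linear response theory

Fix a wave vector of the torus with $0<q\le1/2$. Let $h(x)=\sqrt2\cos(\mathbf q\cdot x)$ and define

$$
\rho=\sum_ih(r_i),\qquad X=\sqrt{v_q}\,\rho,\qquad \omega_q^2=q^2v_q\,a_q . \tag{7}
$$

The density $\rho$ commutes with the dipole moment, so it requires no further constraint. Our central result, proved in Appendices A–E, is the following.

*There is a Hermitian operator $Y$ such that*

$$
i[H,X]=\omega_q(Y+Z_1),\qquad i[H,Y]=-\omega_q(X+Z_2),\qquad i[Y,X]=\omega_q(N+Z_3), \tag{8}
$$

*where $|\langle Z_k\rangle|\le C\varepsilon_q\langle\mathcal H\rangle$ in every state of finite energy, and*

$$
\varepsilon_q=\begin{cases}\sqrt q&\text{model I},\ D=3,\\ \sqrt{q\ln(1/q)}&\text{model I},\ D=2,\\ (q+1/\ell)\,q^{\alpha/2-1}/a_q&\text{model II}.\end{cases} \tag{9}
$$

Like Kohn's theorem [13], this is an operator statement, valid for ground states, thermal states and states far from equilibrium. In an ordinary gas $Y$ would be the momentum density. That choice fails here, because the momentum density is not dipole invariant and is not controlled by the energy. Our $Y$ instead generates a superposition of displacements, each of which preserves the centre of mass of the particles in one window.

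In model I the error vanishes as $q\to0$ at fixed microscopic parameters. Restoring units, the fracton-plasmon dispersion is

$$
\omega_q\simeq\lambda\,\omega_p\,q\quad(D=3),\qquad\qquad \omega_q\simeq\lambda\sqrt{\frac{2\pi ne^2}{m}}\;q^{3/2}\quad(D=2), \tag{10}
$$

with $\omega_p^2=4\pi ne^2/m$. In model II the error is small for $\ell^{-3/2}\ll q\ll1$ when $D=3$, and for $\ell^{-6/5}\ll q\ll1$ when $D=2$. For large $\ell$ these ranges reach into the regime $q\ell\ll1$, where $a_q\propto q^2\ell^2$ and the same exponents appear.

We now apply a potential $V(t)h(x)$ for $t>0$, starting from any translation-invariant state. The perturbation is $F(t)X$, with $F=V/\sqrt{v_q}$, and we assume $|F|\le F_0$. Put $c=\langle X+iY\rangle/N$ and $\mathcal E=\langle\mathcal H\rangle/N$. Both $X$ and $Y$ change sign under translation by half a wavelength, so $c(0)=0$. Equation (8) gives

$$
\dot c=-i\omega_q(c+F)+O\big(\varepsilon_q\omega_q(1+F_0)\,\mathcal E\big). \tag{11}
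$$

By Eq. (E2), $|\dot{\mathcal E}|\le C\omega_qF_0\sqrt{\mathcal E}$, and hence $\sqrt{\mathcal E(t)}\le\sqrt{\mathcal E(0)}+CF_0\omega_qt$. Integrating Eq. (11), we find the amplitude $\delta n=\langle\rho\rangle/N$ of the induced density wave:

$$
\begin{aligned}
\delta n(t)&=-\frac{\omega_q}{v_q}\int_0^tdt'\,\sin[\omega_q(t-t')]\,V(t')+\frac{\mathcal R(t)}{\sqrt{v_q}},\\
|\mathcal R(t)|&\le C\varepsilon_q(1+F_0)\,\omega_qt\,\big(\sqrt{\mathcal E(0)}+F_0\omega_qt\big)^2 .
\end{aligned} \tag{12}
$$

The first term is of order $F_0/\sqrt{v_q}$. At bounded $\mathcal E(0)$ it dominates, over any fixed number of periods, whenever $\varepsilon_q\ll F_0\ll\varepsilon_q^{-1/2}$. We call the response *macroscopic* when $\varepsilon_q\to0$ is taken before $F_0\to0$. The macroscopic response function is therefore exactly

$$
\boxed{\ \chi(q,\omega)=\frac1{v_q}\,\frac{\omega_q^2}{(\omega+i0)^2-\omega_q^2}\ } \tag{13}
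$$

Once the drive is switched off, $\mathcal E$ is conserved. An oscillation with $|c|$ of order one then persists for at least of order $1/\varepsilon_q$ periods.

The opposite order of limits gives the Kubo function $\chi_K$, on which we obtain exact constraints in model I. In every state the $f$-sum rule is (Appendix E)

$$
\frac1N\langle[\rho,[H,\rho]]\rangle=q^2a_q\big[1+O(q^{\alpha/2}\sqrt{\mathcal E})\big]. \tag{14}
$$

This fixes the coefficient of the $q^4$ law, and it agrees with the weight of the pole in Eq. (13).

Next, let $|0\rangle$ be a ground state of definite total momentum. Since $M\le1$, the ideal-gas trial state shows that $\mathcal E\le C$. Define the moments $m_k(\mathcal O)=\sum_j(E_j-E_0)^k|\langle j|\mathcal O|0\rangle|^2$. Equation (14) and the second variation of the energy computed in the appendices give

$$
m_1(X),\ m_1(Y)\le\tfrac12N\omega_q^2(1+Cq^{\alpha/2}),\qquad |\langle[X,Y]\rangle|\ge N\omega_q(1-Cq^{\alpha/2}). \tag{15}
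$$

Bogoliubov's inequality, $|\langle[X,Y]\rangle|^2\le4m_{-1}(X)m_1(Y)$, then bounds $m_{-1}(X)$ from below. The lowest excitation energy $\Delta_q$ reached by $\rho$ satisfies $\Delta_q^2\le m_1(X)/m_{-1}(X)$. Since $-v_q\chi_K(q,0)=2m_{-1}(X)/N$, we obtain for small $q$

$$
-v_q\chi_K(q,0)\ge1-Cq^{\alpha/2},\qquad\qquad\Delta_q\le\omega_q(1+Cq^{\alpha/2}). \tag{16}
$$

If $\rho$ connects degenerate ground states, then $m_{-1}=\infty$ and $\Delta_q=0$, and both bounds hold trivially. The gas thus has no plasma gap at any coupling.

Lastly, the full Kubo function of model I can be found for $N_f\to\infty$. This step is a standard saddle-point calculation, and the results above do not depend on it. We restore $n$ and $m$, so that the stiffness energy is $n\lambda^2\|A\|_*^2/2m$. At fixed $k_F$, $\lambda$, $b$ and $ne^2$, the effective action for $A$ and the Coulomb potential is proportional to $N_f$, and both fields take their self-consistent values.

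The fermions respond to the gauge-invariant combination of these fields through the ordinary Lindhard function $\chi_0$ [14]:

$$
\delta n=\chi_0\,\big(V+v_q\delta n-\omega A_L/q\big).
$$

Equation (4) gives $j_L=n\kappa_qA_L/m$, and continuity gives $qj_L=\omega\,\delta n$. Eliminating $A_L$ yields

$$
\frac1{\chi_K(q,\omega)}=\frac1{\chi_0(q,\omega)}+\frac{m\omega^2}{n\kappa_qq^2}-v_q . \tag{17}
$$

The first two terms define the fracton Lindhard function by a composition rule of Ioffe–Larkin type [15]. This function equals $\chi_0$ at $\omega=0$, and it behaves as $n\lambda^2q^4/m\omega^2$ for $q\to0$ at fixed $\omega$.

At zero temperature and small $q$, $1/\chi_0$ is bounded for bounded $\omega/v_Fq$. The pole of Eq. (17) therefore reproduces Eq. (10), with relative width $|\mathrm{Im}\,\chi_0^{-1}|/2v_q$. In three dimensions the mode is undamped if $\lambda\omega_p>v_F$, and otherwise its relative width is $O(q^2)$. In two dimensions it lies inside the particle-hole continuum, with relative width $O(q^{3/2})$.

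These results differ from the vanishing static Lindhard function, $q^3/\omega^2$ law and doubled plasma frequency of Ref. [9]. The function computed there is the response of the pair operator $:\!n_qn_{-q}\!:$, whose pole describes the creation of two plasmons. For the density to which an external potential couples, the TISM has $a_q=1$ and oscillates at the ordinary plasma frequency. Making the dipole constraint local lowers this frequency and closes the gap.

## IV. Conclusions

We have determined the macroscopic density response of a local fracton quantum gas at arbitrary coupling. It consists of one gapless plasmon, whose frequency is fixed by the bare parameters and is independent of statistics, temperature and the number of flavours. The same frequency bounds the excitation gap and appears in the large-flavour Kubo function.

Two questions remain open. At finite $N_f$ we have not shown that the line is sharp for amplitudes $F_0\lesssim\varepsilon_q$, where we have only Eqs. (14) and (16). In model II at fixed $\ell$ our error bound does not reach $q\to0$, and fluctuations of the pair inertia may renormalise the prefactor there.

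## Appendix A: Coulomb energy and density fluctuations

Let $\mathbb M$ be the torus for $D=3$, and the torus times $\mathbb R$ for $D=2$. In the latter case the particles and the unit background density $\beta$ lie in the plane $z=0$. Unlabelled integrals and $L^2$ norms refer to the $D$-dimensional torus.

Let $\eta$ be a smooth radial probability density, positive precisely in the open three-dimensional unit ball, and put $\eta_i=\eta(x-r_i)$. Define

$$
\sigma=\sum_i\eta_i-\beta,\qquad-\Delta\phi=4\pi e^2\sigma,\qquad W=\frac{\|\nabla\phi\|^2_{\mathbb M}}{8\pi e^2}.
$$

Newton's theorem gives

$$
U=W+\sum_{i<j}v^s(r_{ij})+\text{const},\qquad|\text{const}|\le CN, \tag{A1}
$$

where $v^s=e^2(r^{-1}-r^{-1}*\eta*\eta)$ is non-negative and vanishes for $r\ge2$. The same identity with balls of radius 2 has a short-range term of at least $1/(Cr)$ for $r\le2$. We can therefore choose $C_0$ so that, in every configuration,

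$$
\mathcal U\ge N,\qquad W+\sum_{i<j,\ r_{ij}\le2}r_{ij}^{-1}\le C\,\mathcal U . \tag{A2}
$$

In particular, the occupation numbers of a grid of cubes with diameter between $1/2$ and $1$ obey $\sum_cN_c^2\le C\mathcal U$. Likewise, the number $\nu(x)$ of particles within unit distance of $x$ obeys $\|\nu\|_{\mathbb M}^2\le C\mathcal U$.

We need two estimates, valid for any $0<\mu\le1$. The first is

$$
\Big|\sum_i\zeta(r_i)-\int\zeta\Big|\le C\mu^{\alpha/2-1}\sqrt{\mathcal U}\,\big(\mu\|\zeta\|+\|\nabla\zeta\|+\|\nabla^2\zeta\|\big). \tag{A3}
$$

To prove it, extend $\zeta$ in $D=2$ as $\zeta(x)\theta(\mu z)$, with a smooth cutoff $\theta$ equal to one on $[-1,1]$. In either dimension $|\int_{\mathbb M}\sigma\zeta|\le C\sqrt W\|\nabla\zeta\|_{\mathbb M}$, which has the required size. By the Sobolev and Poincaré inequalities, $|\zeta(r_i)-\int_{\mathbb M}\eta_i\zeta|$ is at most $C$ times the $H^1$ norm of $\nabla\zeta$ on the unit ball about $r_i$. Summing with the Cauchy–Schwarz inequality and $\sum_cN_c^2\le C\mathcal U$ proves (A3).

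The second estimate, for a vector field $g$ on the torus, is

$$
\Big|\int g\cdot\nabla\psi\Big|\le C\mu^{-\alpha/2}\big(\mu\|g\|+\|\nabla g\|\big)\|\nabla\psi\|_{\mathbb M}. \tag{A4}
$$

It is immediate for $D=3$. For $D=2$ it follows in Fourier space from $k\le\mu+k^2/\mu$ and $k|\psi_k(0)|^2\le\int dz\,(|\partial_z\psi_k|^2+k^2|\psi_k|^2)$.

## Appendix B: The dipole-conserving displacement

Let $u=\nabla h/q$, so that $\int|u|^2=N$. We use two even windows $w$ and $\bar w$ of unit integral, and a scale $\mu$.

* In model I, $\mu=q$, $\bar w=w_{1/q}$ and $w=(1+q^{-2}\Delta)w_0$. Here $w_0$ is a fixed radial bump rescaled to radius $1/q$. Thus $w$ has compact support and $\hat w(q)=0$.
* In model II, $\mu=q+1/\ell$ and $w=\bar w=w_\ell$.

In both cases $|\nabla^lw|+|\nabla^l\bar w|\le C_l\,\mu^l\bar w$. Write $w_i=w(r_i-y)$, $\bar w_i=\bar w(r_i-y)$, $u_i=u(r_i)$ and $\hat w=\hat w(q)$, and define

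$$
N_y=\sum_iw_i,\qquad\bar N_y=\sum_i\bar w_i,\qquad S_y=\sum_iw_iu_i,\qquad f_y=\frac2{1+\bar N_y},
$$

$$
\xi(x)=\int dy\,w(x-y)\,f_y\,[N_yu(x)-S_y]. \tag{B1}
$$

The displacements $\xi_i=\xi(r_i)$ sum to zero, separately for each $y$. Let

$$
G=\frac12\sum_i(\xi_i\cdot p_i+p_i\cdot\xi_i),\qquad Y=\sqrt{a_q}\,G\ \ \text{(I)},\qquad Y=G/\sqrt{a_q}\ \ \text{(II)}.
$$

The state $\Psi_s=e^{-isG}\Psi$ is $\Psi$ transported by the flow $r_i'=\xi_i(R)$. Primes denote derivatives with respect to $s$.

Commutators with $H$ are understood as quadratic forms, so that $\langle i[H,G]\rangle=-\langle H\rangle_s'$ at $s=0$. This is legitimate for every state of finite energy. Indeed, at fixed $N$ the matrix $M(R)$ is $C^2$ and positive definite on the directions that preserve the centre of mass, and the flow is smooth and tangent to them. In model I this follows from $M=Q(1+\lambda^{-2}Q\Gamma Q)^{-1}Q$. Here $Q$ projects out the centre of mass, $\Gamma_{ij}=\Gamma(r_i-r_j)$, and $\Gamma_k=(k^2+b^4k^6)^{-1}$ for $k\ne0$.

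*Derivative bounds.* We have $f_y\bar N_y\le2$ and $|\nabla_jf_y|\le C\mu f_y^2\bar w_j$. Each derivative in (B1) therefore costs a factor $\mu$, and each sum over particles is compensated by a factor $f_y$. This gives

$$
|\partial_s^k\nabla^l\xi|\le C_{k,l}\,\mu^{k+l},\qquad
|\nabla_j\xi_i|+\mu^{-1}|\nabla_j\nabla_i\xi_i|\le C\mu\Big(\delta_{ij}+\int dy\,f_y\bar w_i\bar w_j\Big). \tag{B2}
$$

The last integral has row and column sums at most 2. Define $(Bp)_j=\sum_i(\nabla_j\xi_i)\cdot p_i$ and $\gamma_j=\nabla_j\sum_i\nabla_i\cdot\xi_i$. Schur's test gives

$$
\|B\|\le C\mu,\qquad|\gamma_j|\le C\mu^2 . \tag{B3}
$$

By the same counting, $B'$ and $\gamma'$ obey these bounds with one more factor $\mu$.

*Comparison with a plane wave.* Apply (A3) to $w*\varphi$, $\bar w*\varphi$ and $u\cdot(w*\varphi)$, for arbitrary $\varphi\in L^2$. By duality,

$$
\|N_y-1\|+\|\bar N_y-1\|+\|S_y-\hat wu(y)\|\le C\mu^{\alpha/2}\sqrt{\mathcal U}.
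$$

The function $d_y=|f_yN_y-1|+|f_yS_y-\hat wu(y)|$ is at most $C$, and at most $C$ times the sum of these three deviations. Hence

$$
\int(1+\bar N_y)\,d_y^2\le2\|d\|^2+C\|\bar N_y-1\|\,\|d\|\le C\mu^\alpha\,\mathcal U. \tag{B4}
$$

The difference $\delta\xi=\xi-(1-\hat w^2)u$ satisfies $|\delta\xi|+\mu^{-1}|\nabla\delta\xi|\le C\,\bar w*d$. Jensen's inequality now gives

$$
\|\delta\xi\|^2+\mu^{-2}\|\nabla\delta\xi\|^2+\sum_i|\delta\xi(r_i)|^2\le C\mu^\alpha\,\mathcal U. \tag{B5}
$$

Combining this with (A3) for $\zeta=|u|^2$, we obtain

$$
\sum_i\xi_i\cdot u_i=(1-\hat w^2)N+O(\mu^{\alpha/2}\sqrt{N\mathcal U}). \tag{B6}
$$

## Appendix C: Variation of the Coulomb energy

We show that, in every configuration,

$$
U'=(1-\hat w^2)\,qv_q\rho+O(\mu\,\mathcal U),\qquad U''=q^2v_qN+O(q^{2-\alpha/2}\mathcal U), \tag{C1}
$$

where the second formula is for model I.

By (B2), the first two derivatives of $r_i-r_j$ are $O(\mu r_{ij})$ and $O(\mu^2r_{ij})$. The short-range term of (A1) therefore contributes $O(\mu\mathcal U)$ and $O(\mu^2\mathcal U)$, by (A2). It remains to differentiate $W$.

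For $D=2$, extend $\xi$ independently of $z$. Define

$$
\Lambda=\nabla\xi+\nabla\xi^{T}-(\operatorname{div}\xi)\mathbb 1,\qquad\tau=\sum_i(\xi_i-\xi)\eta_i,
$$

so that $|\Lambda|\le C\mu$ and $|\tau|\le C\mu\nu$. Then $\partial_s\sigma=-\operatorname{div}(\sigma\xi+\beta\xi+\tau)$. Integrating by parts and using Poisson's equation,

$$
W'=\frac1{8\pi e^2}\int_{\mathbb M}\nabla\phi\cdot\Lambda\nabla\phi+\int_{\mathbb M}\tau\cdot\nabla\phi+\int\xi\cdot\nabla\phi . \tag{C2}
$$

The first two terms are $O(\mu\mathcal U)$. So is $\int\delta\xi\cdot\nabla\phi$, by (A4) and (B5).

Let $\psi_0$ be the potential of the charge $qh\beta$. It equals $qv_qh$, multiplied by $e^{-q|z|}$ in $D=2$. By reciprocity and the symmetry of $\eta$,

$$
\int u\cdot\nabla\phi=q\int h\phi=\sum_i\int_{\mathbb M}\eta_i\psi_0=qv_q\rho\,[1+O(q)].
$$

Equation (A3) with $\mu=q$ gives $|\rho|\le Cq^{\alpha/2}\mathcal U$, so the last correction is $O(q\,\mathcal U)$. This proves the first formula in (C1).

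For the second, let $\psi=(\partial_s+\xi\cdot\nabla)\phi$. Differentiate $\int_{\mathbb M}\nabla\phi\cdot\nabla\zeta=4\pi e^2\int_{\mathbb M}\sigma\zeta$, with $\zeta$ carried by the flow:

$$
\int_{\mathbb M}\nabla\psi\cdot\nabla\zeta=4\pi e^2\int_{\mathbb M}(\beta\xi+\tau)\cdot\nabla\zeta+\int_{\mathbb M}\nabla\phi\cdot\Lambda\nabla\zeta .
$$

The source $\beta u$ produces $\psi_0$, and the other sources have just been bounded. Therefore

$$
\|\nabla(\psi-\psi_0)\|_{\mathbb M}\le Cq\sqrt{\mathcal U},\qquad\|\nabla\psi\|_{\mathbb M}\le Cq^{1-\alpha/2}\sqrt{\mathcal U}.
$$

The convective derivatives of $\Lambda$ and $\tau$ are $O(q^2)$ and $O(q^2\nu)$. The first two terms of (C2) thus have derivatives $O(q^{2-\alpha/2}\mathcal U)$. The third has derivative

$$
\int\xi\cdot\nabla\psi+\int(\partial_s\xi+\xi\operatorname{div}\xi)\cdot\nabla\phi=\int u\cdot\nabla\psi_0+O(q^{2-\alpha/2}\mathcal U),
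$$

by (A4), (B2) and (B5). Since $\int u\cdot\nabla\psi_0=q^2v_qN$, this completes the proof of (C1).

## Appendix D: Variation of the kinetic energy

Let $p_s$ be $-i\nabla\Psi_s$ evaluated at $R_s$ and multiplied by the square root of the Jacobian of the flow. Then

$$
\langle T\rangle_s=\int dR\,\mathcal T(R_s,p_s),\qquad p'=-Bp+\tfrac i2\gamma\,\Psi(R). \tag{D1}
$$

We have $\sum_i\xi_i\cdot p_i=\frac12\int dy\,f_y\sum_{ik}w_iw_k(u_i-u_k)\cdot(p_i-p_k)$. Differentiating with respect to $r_j$ shows that, for momenta $p_i=A_i\equiv A(r_i)$, one has $(Bp)_j=\Phi_A(r_j)$, where

$$
\begin{aligned}
\Phi_A(x)=\int dy\Big\{&f_y\sum_kw_k\,\nabla_x\big[w(x-y)(u(x)-u_k)\big]\cdot\big(A(x)-A_k\big)\\
&-\frac{f_y^2}4\nabla\bar w(x-y)\sum_{ik}w_iw_k(u_i-u_k)\cdot(A_i-A_k)\Big\}.
\end{aligned} \tag{D2}
$$

The dots contract $u$ with $A$. Only differences of $A$ within one window occur, which is the purpose of the construction (B1).

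*Model I.* Let $o_y$ be the largest difference between values of $A$ on the ball $\mathcal B_y$ of radius $1/q$ about $y$. For $1\le l\le3$, Eq. (D2) gives

$$
|\nabla^l\Phi_A|\le Cq\big(|\nabla A|+|\nabla^2A|+|\nabla^3A|\big)+Cq^2\,\bar w*o .
$$

On a ball, $A(x)$ differs from its mean by at most $C\int_{\mathcal B_y}|\nabla A(x')|\,|x-x'|^{1-D}dx'$ [16, Lemma 7.16]. For $|x-x'|>1$ we apply the Cauchy–Schwarz inequality. For $|x-x'|<1$ we apply Hölder's inequality and the embedding $H^1\subset L^6$. The result is

$$
o_y^2\le C\,l_q\int_{|x-y|<1+1/q}\big(|\nabla A|^2+|\nabla^2A|^2\big),
$$

with $l_q=1$ for $D=3$ and $l_q=\ln(1/q)$ for $D=2$. Integrating over $y$, we find

$$
\|\Phi_A\|_*\le C\delta\,\|A\|_*,\qquad\delta=q^{2-D/2}\sqrt{l_q}=\varepsilon_q\,q^{1-\alpha/2}. \tag{D3}
$$

Now start from the minimising pair $(\pi,A)$ of Eq. (3) and evolve it by

$$
\pi'=-B\pi+\tfrac i2\gamma\Psi,\qquad(\partial_s+\xi\cdot\nabla)A=-\Phi_A .
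$$

By (D1), the relation $p_i=\pi_i+A(r_i)$ persists. Hence $\mathcal T(R_s,p_s)\le\Theta(s)\equiv\frac12(|\pi|^2+\lambda^2\|A\|_*^2)$, with equality at $s=0$. At that point $\mathcal T'=\Theta'$ and $\mathcal T''\le\Theta''$.

To estimate $\Theta$, use coordinates carried by the flow. In these coordinates $\|A\|_*^2$ is a quadratic form in the first three derivatives of $A$. By (B2), the first and second $s$-derivatives of its coefficients are $O(q)$ and $O(q^2)$. The field obeys a linear differential equation whose generator has norm $O(\delta)$, by (D3). The $s$-derivative of this generator has the structure (D2), with the same supports and one more factor $q$, so its norm is $O(q\delta)$. The contribution of $\pi$ is bounded by (B3). Since $q\le C\delta$, integration over $R$ gives

$$
|\langle T\rangle'|\le C\delta\,\langle T+N\rangle,\qquad\langle T\rangle''\le C\delta^2\langle T+N\rangle . \tag{D4}
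$$

*Model II.* Here $|\nabla w|\le C\mu w$, so $|K_{ij}'|\le C\mu K_{ij}$. Since $\sum_jK_{ij}\le2$, we also have $|\pi|^2\le C\mathcal T$. Equation (D2), with $p_i$ in place of $A_i$, gives

$$
|(Bp)_j|\le C\mu\sum_kK_{jk}|p_j-p_k|+C\mu\int dy\,w_jf_y\Big(\sum_{ik}w_iw_k|p_i-p_k|^2\Big)^{1/2}.
$$

Squaring, summing over $j$ and using the Cauchy–Schwarz inequality, we get $|Bp|^2\le C\mu^2\mathcal T$. It follows from (D1) and (B3) that

$$
|\langle T\rangle'|\le C\mu\,\langle T+N\rangle. \tag{D5}
$$

## Appendix E: The current and the oscillator equations

Multiplying $\Psi$ by $e^{is\rho}$ shifts each momentum by $squ_i$. Therefore

$$
\langle i[H,\rho]\rangle=q\,\mathrm{Re}\int dR\,\Psi^*\sum_iu_i\cdot\pi_i,\qquad[\rho,[H,\rho]]=2q^2\,\mathcal T(R,u). \tag{E1}
$$

In both models $\mathcal T(R,u)\le Ca_qN$. In model I this follows from the trial field $A=(1-a_q)u$. In model II, use $|u_i-u_j|^2\le2|u_i-u(y)|^2+2|u_j-u(y)|^2$ inside the integral defining $K_{ij}$, and note that $\min(1,q^2\ell^2)\le Ca_q$. The Cauchy–Schwarz inequality then gives

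$$
|\langle[H,X]\rangle|\le C\omega_q\sqrt{N\langle T\rangle}. \tag{E2}
$$

In model II, $\sum_iu_i\cdot\pi_i=\sum_i\xi_i\cdot p_i$ identically, so $Z_1=0$.

In model I, Eq. (4) gives $\sum_iu_i\cdot\pi_i=\kappa_q\int u\cdot A$. Since $1/a_q=1+1/\kappa_q$,

$$
\sum_i\xi_i\cdot p_i-\frac1{a_q}\sum_iu_i\cdot\pi_i=\sum_i\delta\xi(r_i)\cdot\pi_i+\Big[\sum_i\xi_i\cdot A_i-\int u\cdot A\Big].
$$

To bound the bracket, define

$$
\zeta(x)=\int dy\,w(x-y)f_y[N_yu(x)-S_y]\cdot[A(x)-A(y)].
$$

The displacements sum to zero in each window, so $\sum_i\zeta(r_i)=\sum_i\xi_i\cdot A_i$. Using $\hat w=0$, the bracket equals

$$
\Big(\sum_i\zeta(r_i)-\int\zeta\Big)+\iint w(x-y)\big[(f_yN_y-1)u(x)-f_yS_y\big]\cdot[A(x)-A(y)].
$$

We have $\iint\bar w(x-y)|A(x)-A(y)|^2\le Cq^{-2}\|\nabla A\|^2$, and consequently $q\|\zeta\|+\|\nabla\zeta\|+\|\nabla^2\zeta\|\le C\|A\|_*$. By (A3) and (B4), both terms are at most $Cq^{\alpha/2-1}\sqrt{\mathcal U}\,\|A\|_*$. We combine this with (B5), with $|\pi|^2+\lambda^2\|A\|_*^2=2\mathcal T$, and with $1+1/(\lambda q)\le C/\sqrt{a_q}$, to obtain

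$$
\Big|\sum_iu_i\cdot\pi_i-a_q\sum_i\xi_i\cdot p_i\Big|\le C\,q^{\alpha/2}\sqrt{a_q\,\mathcal U\,\mathcal T}. \tag{E3}
$$

We can now assemble Eq. (8).

* Equations (E1) and (E3) give $|\langle Z_1\rangle|\le Cq^{\alpha/2}\langle\mathcal H\rangle$ in model I.
* Equations (C1), (D4) and (D5) bound $|\langle Z_2\rangle|/\langle\mathcal H\rangle$ by $C\delta/(q\sqrt{v_q})$ in model I, and by $C\mu/(a_qq\sqrt{v_q})$ in model II.
* Since $i[G,\rho]=q\sum_i\xi_i\cdot u_i$, Eq. (B6) bounds $|\langle Z_3\rangle|/\langle\mathcal H\rangle$ by $Cq^{\alpha/2}$ in model I, and by $C\mu^{\alpha/2}/a_q$ in model II.

Each of these factors is at most $C\varepsilon_q$, which proves Eqs. (8) and (9).

Setting $p_i=u_i$ in (E3) and using (B6) and (E1) proves the sum rule (14). Finally, for a ground state $\Psi$,

$$
\langle H\rangle_s-E_0=\langle\Psi_s-\Psi|H-E_0|\Psi_s-\Psi\rangle .
$$

Dividing by $s^2$ and applying Fatou's lemma in the eigenbasis of $H$ gives $m_1(G)\le\frac12\langle H\rangle''$. By (C1) and (D4), this is at most $\frac12q^2v_qN(1+Cq^{\alpha/2})$, because $\varepsilon_q^2\le Cq^{\alpha/2}$. Together with Eq. (14) and the bound on $Z_3$, this proves Eq. (15).
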